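\documentclass[onecolumn,10pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BF}{\mathbf{BF}}

\begin{document}

\title{Exponential Integrands and the Martingale Structure of Skorohod Integral Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y_{t}=\delta (u\one_{[0,t]})$, $t\in [0,1]$, be an indefinite Skorohod integral with respect to Brownian motion. Peccati, Thieullen and Tudor (2006) showed that, for $u\in \mathbb{L}^{k,p}$ with $k\geq 3$ and $p>2$, the process $Y$ is a limit, in a quadratic variation norm, of sums of products of a forward and a backward martingale. We give a short proof of their theorem. When $u$ is a deterministic function times a Wick exponential, $Y$ is exactly one such product, and these integrands are total. The argument needs only $u\in \mathbb{L}^{1,2}$, and uses neither a discretization of the integrand nor Tudor's representation theorem. We also prove the converse directly, without the Duc--Nualart characterization, and we identify all the limits.

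\medskip

\textbf{Running title --} Exponential integrands and martingales
\end{abstract}

\section{Introduction}

Let $X=\{X_{t}:t\in [0,1]\}$ be a standard Brownian motion on a complete probability space $(\Omega ,\F,\mathbb{P})$, where $\F$ is generated by $X$, and let $\delta $ be the associated Skorohod integral. By a \textit{Skorohod integral process} we mean a process
\begin{equation}
Y_{t}^{u}=\delta \left( u\one_{[0,t]}\right) ,\qquad t\in [0,1], \label{Y}
\end{equation}
where $u\in L^{2}([0,1]\times \Omega )$ and $u\one_{[0,t]}\in Dom(\delta )$ for every $t$. Adapted integrands give It\^{o} integrals, hence martingales. For anticipating integrands the martingale property is lost, but some of the structure survives. Duc and Nualart (1990) obtained conditions for a process to have the form (\ref{Y}) in terms of its conditional increments and its mean quadratic variation. Tudor (2004) showed that, for smooth enough $u$, there is a process $v$ such that
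\begin{equation}
Y_{t}^{u}=\int_{0}^{t}\E\left[ v_{\alpha }\mid \F_{[\alpha ,t]^{c}}\right] dX_{\alpha },\qquad t\in [0,1]. \label{IS}
\end{equation}
Here $\F_{[\alpha ,t]^{c}}$ is generated by the increments of $X$ outside $[\alpha ,t]$, and for fixed $t$ the right-hand side is an It\^{o} integral in the filtration $\alpha \mapsto \F_{[\alpha ,t]^{c}}$.

Building on (\ref{IS}), Peccati, Thieullen and Tudor (2006, Theorem 1) proved that, if $u\in \mathbb{L}^{k,p}$ with $k\geq 3$ and $p>2$, then $Y^{u}$ is a limit of linear combinations of products $M_{t}\times N_{t}$, with $M$ a centered forward martingale and $N$ a backward martingale. Their proof first passes from $u$ to $v$, which costs two derivatives. It then replaces $v$ by a step process of conditional averages, controls the error by an estimate from Tudor (2004), and approximates each step by sums of products of functionals of the past and of the future. Their converse (Theorem 4 in the same paper) relies on the result of Duc and Nualart. Peccati and Tudor (2005) carried the approach over to the Poisson space. We know of no other proof.

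The aim of this paper is to obtain the theorem from a single identity. Write $e(h)=\exp (\int_{0}^{1}h\,dX-\frac{1}{2}\int_{0}^{1}h^{2}ds)$. If $u_{s}=g(s)e(h)$, with $g$ and $h$ deterministic, then
\begin{equation}
Y_{t}^{u}=\left[ e\left( h\one_{[0,t]}\right) \int_{0}^{t}g(s)\left( dX_{s}-h(s)ds\right) \right] \times e\left( h\one_{(t,1]}\right) . \label{key}
\end{equation}
The first factor is a centered forward martingale and the second is a backward martingale. Since these integrands are total in $\mathbb{L}^{1,2}$, and $u\mapsto Y^{u}$ is continuous on that space, the theorem follows after one approximation.

The tools are classical. The splitting of $e(h)$ into a past and a future factor is basic to the calculus of Hudson and Parthasarathy (1984), and identifying a Skorohod integral by testing it against exponentials is the $S$-transform method (see Janson (1997, Chapter 16)). Integrands built from a forward and a backward part were studied by Pardoux and Protter (1987) and by Ayed and Kuo (2008). The closest use of these tools that we know is in Parczewski (2017). He constructs $\delta $ from the same integrands $g(s)e(h)$ and the explicit value of their integral, notes that they are total in $L^{p}$, and splits them into an adapted and an instantly independent factor in order to compare the Skorohod and Ayed--Kuo integrals. What we add is the observation that the \textit{indefinite integral} splits into two \textit{martingales}, and that this is enough to prove the theorem.

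Section 2 lists the textbook facts that we use. Section 3 contains the proof of the theorem, followed by a proof of its converse. In Section 4 we use finite chaos truncations to say exactly which Skorohod integral processes can be approximated.

\section{Notation and preliminaries}

We write $\langle \cdot ,\cdot \rangle $ and $\Vert \cdot \Vert $ for the inner product and the norm of $L^{2}([0,1]^{n})$, and $X(h)=\int_{0}^{1}h\,dX$. Processes that are modifications of each other are identified. The $\sigma $-fields $\F_{t}$ and $\F_{t^{c}}$ are generated by the increments of $X$ on $[0,t]$ and on $[t,1]$ respectively, and $\F_{[s,t]^{c}}=\F_{s}\vee \F_{t^{c}}$. As usual, $D$ is the Malliavin derivative, $I_{n}$ is the multiple Wiener integral of order $n$, $\mathbb{D}^{k,p}$ is the Sobolev space, and $\mathbb{L}^{k,p}=L^{p}([0,1];\mathbb{D}^{k,p})$. For $k\geq 1$ and $p\geq 2$, the last space is contained in the Hilbert space $\mathbb{L}^{1,2}$, whose norm is given by
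\begin{equation*}
\Vert u\Vert _{1,2}^{2}=\Vert u\Vert _{0}^{2}+\E\int_{0}^{1}\!\!\int_{0}^{1}(D_{r}u_{s})^{2}\,dr\,ds,\qquad \Vert u\Vert _{0}^{2}=\E\int_{0}^{1}u_{s}^{2}\,ds.
\end{equation*}

The following facts can be found in Nualart (2006, Chapter 1). If $u_{s}=\sum_{n\geq 0}I_{n}(f_{n}(\cdot ,s))$, with $f_{n}$ symmetric in its first $n$ variables, then
\begin{equation}
\Vert u\Vert _{1,2}^{2}=\sum_{n\geq 0}(n+1)!\,\Vert f_{n}\Vert ^{2}. \label{norm}
\end{equation}
The operator $\delta $ is the adjoint of $D$, and is therefore closed. Its domain contains $\mathbb{L}^{1,2}$, and
\begin{align}
\E\left[ \delta (u)^{2}\right] & =\Vert u\Vert _{0}^{2}+\E\int_{0}^{1}\!\!\int_{0}^{1}D_{r}u_{s}\,D_{s}u_{r}\,dr\,ds, & & u\in \mathbb{L}^{1,2}, \label{cov} \\
\delta (Fg)& =F\,X(g)-\langle DF,g\rangle , & & F\in \mathbb{D}^{1,2},\ g\in L^{2}([0,1]). \label{ip}
\end{align}
The \textit{Wick exponential}
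\begin{equation*}
e(h)=\exp \left( X(h)-\tfrac{1}{2}\Vert h\Vert ^{2}\right) =\sum_{n\geq 0}\frac{1}{n!}I_{n}(h^{\otimes n})
\end{equation*}
has mean one and belongs to every $\mathbb{D}^{k,p}$. It satisfies $De(h)=e(h)h$ and $\E[e(f)e(h)]=\exp \langle f,h\rangle $. If $fh=0$, then $e(f+h)=e(f)e(h)$ and the two factors are independent. The variables $e(h)$, with $h$ bounded, are total in $L^{2}(\mathbb{P})$.

\section{Skorohod integral processes and exponential martingales}

Following Peccati, Thieullen and Tudor (2006), we call $\BF$ the vector space spanned by the processes
\begin{equation}
Z_{t}=M_{t}\times N_{t}=\E\left[ H_{1}\mid \F_{t}\right] \times \E\left[ H_{2}\mid \F_{t^{c}}\right] ,\qquad t\in [0,1], \label{BF}
\end{equation}
where $H_{1},H_{2}\in L^{2}(\mathbb{P})$ and $\E[H_{1}]=0$. The size of a process $G$ is measured by
\begin{equation*}
V(G)=\sup_{\pi }V_{\pi }(G),\qquad V_{\pi }(G)=\E\sum_{j=0}^{m-1}\left( G_{t_{j+1}}-G_{t_{j}}\right) ^{2},
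\end{equation*}
the supremum being over all partitions $\pi =\{0=t_{0}<\dots <t_{m}=1\}$. The functional $V^{1/2}$ satisfies the triangle inequality, and $\E[G_{t}^{2}]\leq V(G)$ whenever $G_{0}=0$.

\begin{theorem}
\label{main}For every $u\in \mathbb{L}^{1,2}$ one can find processes $Z^{(r)}$, $r\geq 1$, such that:

\begin{description}
\item[(i)] each $Z^{(r)}$ belongs to $\BF$;

\item[(ii)] $Z_{t}^{(r)}=\int_{0}^{t}\E[v_{\alpha }^{(r)}\mid \F_{[\alpha ,t]^{c}}]\,dX_{\alpha }$ for all $t\in [0,1]$, where $v^{(r)}$ belongs to $\mathbb{L}^{k,p}$ for all $k\geq 1$ and $p\geq 2$;

\item[(iii)] each $V(Z^{(r)})$ is finite, and $V(Y^{u}-Z^{(r)})\rightarrow 0$ as $r\rightarrow \infty $.
\end{description}
\end{theorem}

This contains the original theorem, which assumes $u\in \mathbb{L}^{k,p}$ for some $k\geq 3$ and $p>2$, and asserts $v^{(r)}\in \mathbb{L}^{k-2,p}$. We call $u$ an \textit{exponential integrand} if $u_{s}=g(s)e(h)$, where $g$ and $h$ are bounded Borel functions on $[0,1]$. The proof consists of three lemmas. The first two are routine, and the lower bound in the first is needed only for the converse.

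\begin{lemma}
\label{bound}If $u\in \mathbb{L}^{1,2}$, then $\Vert u\Vert _{0}^{2}\leq V(Y^{u})\leq \Vert u\Vert _{1,2}^{2}$.
\end{lemma}

\begin{proof}
Apply (\ref{cov}) to $u\one_{(t_{j},t_{j+1}]}$ and sum over $j$. With $Q_{\pi }=\bigcup_{j}(t_{j},t_{j+1}]^{2}$, this gives
\begin{equation*}
V_{\pi }(Y^{u})=\Vert u\Vert _{0}^{2}+\E\iint_{Q_{\pi }}D_{r}u_{s}\,D_{s}u_{r}\,dr\,ds.
\end{equation*}
The upper bound follows from $2|D_{r}u_{s}\,D_{s}u_{r}|\leq (D_{r}u_{s})^{2}+(D_{s}u_{r})^{2}$. For the lower bound, let the mesh of $\pi $ tend to zero: the area of $Q_{\pi }$ tends to zero, and hence so does the last term.
\end{proof}

\begin{lemma}
\label{total}The exponential integrands span a dense subspace of $\mathbb{L}^{1,2}$.
\end{lemma}

\begin{proof}
Suppose that $u_{s}=\sum_{n}I_{n}(f_{n}(\cdot ,s))$ is orthogonal in $\mathbb{L}^{1,2}$ to all of them. By (\ref{norm}), orthogonality to $g(s)e(\lambda h)$ reads
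\begin{equation*}
\sum_{n\geq 0}(n+1)\,\lambda ^{n}\left\langle f_{n},h^{\otimes n}\otimes g\right\rangle =0,\qquad \lambda \in \mathbb{R}.
\end{equation*}
Thus $\langle f_{n},h^{\otimes n}\otimes g\rangle =0$ for every $n$ and all bounded $g,h$. Since $f_{n}$ is symmetric in its first $n$ variables, polarization shows that it is orthogonal to every tensor product of bounded functions. Hence $f_{n}=0$.
\end{proof}

\begin{lemma}
\label{factor}If $u$ is an exponential integrand, then $Y^{u}$ has the form (\ref{BF}). It also has the form (\ref{IS}), with $v\in \mathbb{L}^{k,p}$ for all $k\geq 1$ and $p\geq 2$.
\end{lemma}

\begin{proof}
Let $u_{s}=g(s)e(h)$, and set
\begin{equation*}
L_{t}=e\left( h\one_{[0,t]}\right) ,\qquad N_{t}=e\left( h\one_{(t,1]}\right) ,\qquad B_{t}=\int_{0}^{t}g\,dX-\int_{0}^{t}gh\,ds,\qquad M_{t}=L_{t}B_{t}.
\end{equation*}
Since $e(h)=L_{t}N_{t}$, formula (\ref{ip}) gives
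\begin{equation*}
Y_{t}^{u}=e(h)B_{t}=M_{t}N_{t},
\end{equation*}
which is (\ref{key}). By independence, $N_{t}=\E[e(h)\mid \F_{t^{c}}]$. Next, $dL=hL\,dX$, so in It\^{o}'s product rule the bracket term $ghL\,dt$ cancels the drift of $L\,dB$. What remains is
\begin{equation*}
M_{t}=\int_{0}^{t}m_{\alpha }\,dX_{\alpha },\qquad m_{\alpha }=L_{\alpha }\left( g(\alpha )+h(\alpha )B_{\alpha }\right) .
\end{equation*}
As $\sup_{\alpha }\E[m_{\alpha }^{2}]<\infty $, the process $M$ is a centered square integrable martingale. This proves (\ref{BF}), with $H_{1}=M_{1}$ and $H_{2}=e(h)$.

Now put
\begin{equation*}
v_{\alpha }=m_{\alpha }N_{\alpha }=g(\alpha )\,e(h)+h(\alpha )\,e(h)B_{\alpha }.
\end{equation*}
For $\alpha \leq t$ we have $v_{\alpha }=m_{\alpha }N_{t}\,e(h\one_{(\alpha ,t]})$. The first two factors are $\F_{[\alpha ,t]^{c}}$-measurable, while the third is independent of $\F_{[\alpha ,t]^{c}}$ and has mean one. Therefore
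\begin{equation*}
\int_{0}^{t}\E\left[ v_{\alpha }\mid \F_{[\alpha ,t]^{c}}\right] dX_{\alpha }=\int_{0}^{t}N_{t}\,m_{\alpha }\,dX_{\alpha }=N_{t}M_{t}=Y_{t}^{u},
\end{equation*}
where $N_{t}$ comes out of the It\^{o} integral because it is measurable with respect to $\F_{t^{c}}$, the initial $\sigma $-field of the filtration.

Finally, $B_{\alpha }$ is Gaussian, with $DB_{\alpha }=g\one_{[0,\alpha ]}$ and $D^{2}B_{\alpha }=0$, so $\alpha \mapsto B_{\alpha }$ is continuous in every $\mathbb{D}^{k,p}$. By the Leibniz rule and H\"{o}lder's inequality, so is $\alpha \mapsto e(h)B_{\alpha }$. Since $g$ and $h$ are bounded, $v\in \mathbb{L}^{k,p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{total}, there are linear combinations $u^{(r)}$ of exponential integrands that converge to $u$ in $\mathbb{L}^{1,2}$. Take $Z^{(r)}=Y^{u^{(r)}}$. Points (i) and (ii) follow from Lemma \ref{factor} by linearity. By Lemma \ref{bound}, $V(Z^{(r)})$ is finite and $V(Y^{u}-Z^{(r)})\leq \Vert u-u^{(r)}\Vert _{1,2}^{2}\rightarrow 0$.
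\end{proof}

\textbf{Remark --} For $u_{s}=g(s)e(h)$, the variable $Y_{t}^{u}$ is the derivative of $e(h+\varepsilon g\one_{[0,t]})$ at $\varepsilon =0$. The perturbation affects only the past factor of the exponential. This explains (\ref{key}): $M$ is the derivative of a family of exponential martingales, and $N$ is left unchanged.

\bigskip

We turn to the converse, which is Theorem 4 of Peccati, Thieullen and Tudor (2006).

\begin{theorem}
\label{converse}Let $Z^{(n)}\in \BF$, $n\geq 1$, satisfy $V(Z^{(n)}-Z^{(m)})\rightarrow 0$ as $n,m\rightarrow \infty $. Then there is a Skorohod integral process $Y^{u}$ such that $V(Y^{u})<\infty $ and $V(Z^{(n)}-Y^{u})\rightarrow 0$.
\end{theorem}

The proof uses one more computation with exponentials.

\begin{lemma}
\label{back}For every $Z\in \BF$ and $\varepsilon >0$, there is $w\in \mathbb{L}^{1,2}$ such that $V(Z-Y^{w})\leq \varepsilon $.
\end{lemma}

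\begin{proof}
Let $Z$ be as in (\ref{BF}). For $s<t$,
\begin{equation*}
Z_{t}-Z_{s}=(M_{t}-M_{s})N_{t}+M_{s}(N_{t}-N_{s}),
\end{equation*}
and each of the two products has independent factors. Since $M$ and $N$ have orthogonal increments, it follows that $V(Z)\leq 4\,\E[H_{1}^{2}]\,\E[H_{2}^{2}]$. The bilinear map $(H_{1},H_{2})\mapsto Z$ is thus continuous for $V^{1/2}$. By the totality of the exponentials, it suffices to treat $H_{1}=e(f)-1$ and $H_{2}=e(h)$, with $f$ and $h$ bounded. In this case
\begin{equation*}
Z_{t}=e(k_{t})-e\left( h\one_{(t,1]}\right) ,\qquad k_{t}=f\one_{[0,t]}+h\one_{(t,1]}.
\end{equation*}
The process $w_{s}^{f}=(f(s)-h(s))\,e(k_{s})$ belongs to $\mathbb{L}^{1,2}$. For bounded $\varphi $, the duality between $\delta $ and $D$ gives
\begin{equation*}
\E\left[ Y_{t}^{w^{f}}e(\varphi )\right] =\int_{0}^{t}\left( f(s)-h(s)\right) \varphi (s)\exp \langle k_{s},\varphi \rangle \,ds=\exp \langle k_{t},\varphi \rangle -\exp \langle h,\varphi \rangle .
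\end{equation*}
Hence $Y_{t}^{w^{f}}=e(k_{t})-e(h)$. Subtracting the same identity for $f=0$, we get $Z=Y^{w}$ with $w=w^{f}-w^{0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
By Lemma \ref{back}, choose $u^{(n)}\in \mathbb{L}^{1,2}$ such that $Y^{(n)}=Y^{u^{(n)}}$ satisfies $V(Z^{(n)}-Y^{(n)})\leq 1/n$. Then $V(Y^{(n)}-Y^{(m)})\rightarrow 0$, so $Y_{t}^{(n)}$ converges in $L^{2}(\mathbb{P})$ for each $t$. By the lower bound in Lemma \ref{bound}, $u^{(n)}$ converges in $L^{2}([0,1]\times \Omega )$ to some $u$. As $\delta $ is closed, $u\one_{[0,t]}\in Dom(\delta )$ and $Y_{t}^{(n)}\rightarrow Y_{t}^{u}$ for each $t$. Passing to the limit in each $V_{\pi }$, we obtain
\begin{equation*}
V\left( Y^{u}-Y^{(n)}\right) \leq \liminf_{m\rightarrow \infty }V\left( Y^{(m)}-Y^{(n)}\right) ,
\end{equation*}
and the right-hand side tends to zero as $n\rightarrow \infty $. Since each $V(Y^{(n)})$ is finite, both assertions follow from the triangle inequality.
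\end{proof}

\section{Finite chaos truncations of Skorohod integral processes}

Theorem \ref{main} has a regularity assumption on $u$, whereas Theorem \ref{converse} yields only a square integrable integrand. The next statement closes this gap. Denote by $J_{n}$ the orthogonal projection of $L^{2}(\mathbb{P})$ onto the sum of the Wiener chaoses of order at most $n$, and let it act on processes at each fixed time.

\begin{proposition}
For a process $Y$ with $Y_{0}=0$, the following are equivalent:

\begin{enumerate}
\item there are $Z^{(r)}\in \BF$ such that $V(Y-Z^{(r)})\rightarrow 0$;

\item $Y$ is a Skorohod integral process, and $V(Y-J_{n}Y)\rightarrow 0$ as $n\rightarrow \infty $.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\delta $ raises the order of each chaos by one (Nualart (2006, Section 1.3)), every Skorohod integral process satisfies $J_{n+1}Y^{u}=Y^{J_{n}u}$. Moreover, $J_{n}u\in \mathbb{L}^{1,2}$ by (\ref{norm}). Applying Theorem \ref{main} to $J_{n}u$ therefore shows that 2 implies 1.

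Conversely, assume 1. By Theorem \ref{converse}, $Y$ is a Skorohod integral process. Given $\varepsilon >0$, Lemma \ref{back} provides $w\in \mathbb{L}^{1,2}$ with $V(Y-Y^{w})^{1/2}\leq \varepsilon $. The map $F\mapsto F-J_{n+1}F$ is a contraction of $L^{2}(\mathbb{P})$, so it does not increase $V$. By Lemma \ref{bound},
\begin{equation*}
V(Y-J_{n+1}Y)^{1/2}\leq \varepsilon +V\left( Y^{w-J_{n}w}\right) ^{1/2}\leq \varepsilon +\Vert w-J_{n}w\Vert _{1,2},
\end{equation*}
and the last term tends to zero by (\ref{norm}).
\end{proof}

\end{document}
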